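\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\Li}{\mathcal L}
\newcommand{\fin}{[\kappa]^{<\omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[The Bourgain-Pisier theorem for general Banach spaces]{A short proof of the Bourgain-Pisier theorem for general Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of J. Lopez-Abad: a Banach space $X$ of any infinite
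density lies isometrically in an $\Li_\infty$-space $Y$ of the same density such that $Y/X$ has the
Radon-Nikodym and the Schur properties. The space $Y$ is the completion of an increasing sequence of normed
spaces, and both properties follow from one inequality for Hahn-Banach extensions. The separable theorem of
Bourgain and Pisier is not used, and is obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}

This note is about enlarging a Banach space to an $\Li_\infty$-space while adding as little as possible. A
Banach space is an $\Li_{\infty,\lambda}$-space if each of its finite dimensional subspaces lies in a finite
dimensional subspace $G$ which is $\lambda$-isomorphic to $\ell_\infty^{\dim G}$, and it is an
$\Li_\infty$-space if this holds for some $\lambda$. J. Bourgain and F. Delbaen \cite{BD} found infinite
dimensional $\Li_\infty$-spaces with the Radon-Nikodym property (RNP) and the Schur property. Bourgain and G.
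Pisier \cite{BP} then showed that any separable space $X$ is isometrically contained in an $\Li_\infty$-space
$Y$ for which $Y/X$ has these two properties.

The separability assumption was removed by J. Lopez-Abad \cite[Theorem 3.1]{LA}. His proof is the only one we
know of, and it is the construction used in the recent papers \cite{Pa} and \cite{Su}. To each finite subset
of the density $\kappa$ of $X$ he attaches a finite chain of push-outs, arranged anti-lexicographically. A
second system of embeddings makes these chains coherent, and a lemma on the composition of push-out diagrams
shows that all the embeddings are $\eta$-admissible in the sense of \cite{BP}. The two properties of $Y/X$
are then obtained by passing to separable subspaces and quoting the theorem of Bourgain and Pisier on limits
of admissible embeddings \cite[Theorem 1.6]{BP}.

We replace both halves of this argument. First, all the subsets of $\kappa$ with $n$ elements are treated at
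once, at step $n$. This gives a single chain $X=E_0\subseteq E_1\subseteq\cdots$, so no question of coherence
arises. Second, we never need to know that an embedding is admissible. Instead we extend functionals along
the chain. The Hahn-Banach theorem leaves a margin $1-\eta$ on each new copy of $\ell_\infty^m$, and this
yields the inequality \eqref{key} below. From it the Schur property follows by Baire's theorem, and the RNP
by looking at slices.

Several ingredients are borrowed. The amalgamation in Lemma \ref{step} is Kisliakov's push-out \cite{K},
written in coordinates. Gluing copies of $\ell_\infty^m$ along maps of norm at most $\eta<1$ is the idea of
\cite{BP}, and indexing them by finite subsets of $\kappa$ comes from \cite{LA}. Amalgamating a whole family
through an $\ell_1$-sum is a standard device, see \cite{ACCGM}. Inequality \eqref{key} is a dual form of the
basic inequality for admissible embeddings in \cite{BP} (see also \cite{Do}). Recursive Hahn-Banach
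extensions with the margin $1-\eta$ are used by K. Patri \cite{Pa} to construct quotient maps onto $c_0$.
Finally, the proof of Proposition \ref{criterion} adapts the classical category proof of Schur's theorem for
$\ell_1$, and the usual way of finding slices around an extreme point (Choquet's lemma).

Section 2 contains a criterion for the two properties and the step of the construction. The theorem is proved
in Section 3.

\section{Background and basic facts}

Scalars may be real or complex, and $B_Z$ is the closed unit ball of $Z$. A \emph{slice} of $C\subseteq Z$ is
a non-empty set of the form $\{z\in C:\re f(z)>a\}$ with $f\in Z^*$ and $a\in\mathbb R$. We use the classical
fact that a Banach space has the RNP if and only if each of its non-empty closed bounded convex subsets has
slices of arbitrarily small diameter \cite[Chapter V]{DU}.

Let $F$ be a finite dimensional subspace of a normed space $Z$, and let $0<\eta<1$. Norming functionals for a
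finite $(1-\eta)$-net of the unit sphere of $F$ define an operator
\begin{equation}\label{net}
T:Z\to\ell_\infty^m\quad\text{with}\quad\nrm T\le1\quad\text{and}\quad\nrm{Tx}\ge\eta\nrm x\ \text{ for }x\in F.
\end{equation}
If $\eta=1/2$, then $\nrm z\le\nrm{z-x}+2\nrm{Tx}\le 3\nrm{z-x}+2\nrm{Tz}$ for all $x\in F$, so
\begin{equation}\label{split}
\nrm z\le2\nrm{Tz}+3\dist(z,F)\qquad(z\in Z).
\end{equation}

\begin{definition}
Let $c>0$. We call $f\in B_{Z^*}$ \emph{$c$-deep} if there is a finite dimensional subspace $F\subseteq Z$
such that
\begin{equation}\label{deep}
|f(z)|+c\dist(z,F)\le\nrm z\qquad(z\in Z).
\end{equation}
\end{definition}

Note that \eqref{deep} remains true when $F$ is enlarged. The model case is $Z=\ell_1$, where every finitely
supported $f\in B_{\ell_\infty}$ is $1$-deep.

\begin{proposition}\label{criterion}
Let $Z$ be a Banach space and $c>0$. If the $c$-deep functionals are weak$^*$ dense in $B_{Z^*}$, then $Z$ has
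the Schur property and the RNP.
\end{proposition}

\begin{proof}
\emph{The Schur property.} Let $(z_k)$ be weakly null and let $\eps>0$. The weak$^*$ closed sets
\[
K_n=\{h\in B_{Z^*}:|h(z_k)|\le c\eps\text{ for all }k\ge n\}
\]
cover the weak$^*$ compact set $B_{Z^*}$. By Baire's theorem some $K_n$ has non-empty relative interior, and
this interior contains a $c$-deep functional $f$. Take $F$ as in \eqref{deep}. Adding to $F$ the finitely many
vectors that define a basic neighbourhood of $f$, we may assume that every $h\in B_{Z^*}$ which agrees with
$f$ on $F$ lies in $K_n$.

If $g\in B_{Z^*}$ vanishes on $F$, then $|g(z)|\le\dist(z,F)$, so $f+cg\in B_{Z^*}$ by \eqref{deep}. Thus both
$f$ and $f+cg$ lie in $K_n$, and $|g(z_k)|\le2\eps$ for $k\ge n$. Taking the supremum over such $g$ gives
$\dist(z_k,F)\le2\eps$ for $k\ge n$. Let $T$ be as in \eqref{split}. It has finite rank, so $\nrm{Tz_k}\to0$,
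and hence $\limsup_k\nrm{z_k}\le6\eps$.

\emph{The RNP.} Let $C\subseteq Z$ be non-empty, closed, bounded and convex. Let $\eps>0$ and put
$r=\sup_{z\in C}\nrm z-c\eps$. By density there is a $c$-deep $f$ with $\sup_C\re f>r$. If $F$ is as in
\eqref{deep}, then
\begin{equation}\label{near}
\dist(z,F)<\eps\qquad\text{whenever $z\in C$ and $\re f(z)>r$.}
\end{equation}
Take $T$ as in \eqref{split} and put $Lz=(\re f(z),Tz)\in\mathbb R\times\ell_\infty^m$. The compact convex set
$K=\overline{L(C)}$ has an extreme point $p=(a_0,w_0)$ at which the first coordinate is maximal, so $p$ lies
in the open set
\[
U=\{(a,w):a>r,\ \nrm{w-w_0}<\eps\}.
\]
The convex hull of $K\setminus U$ is compact, the dimension being finite, and it does not contain the extreme
point $p$. So some open half-space $H$ contains $p$ and misses $K\setminus U$. Then $S=C\cap L^{-1}(H)$ is a
slice of $C$ with $L(S)\subseteq U$. For $z,z'\in S$ we have $\nrm{T(z-z')}<2\eps$, and
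$\dist(z-z',F)<2\eps$ by \eqref{near}. By \eqref{split}, $S$ has diameter at most $10\eps$.
\end{proof}

\subsection{One step extension}
The next lemma puts each member of a family of finite dimensional subspaces inside its own copy of some
$\ell_\infty^m$.

\begin{lemma}\label{step}
Let $0<\eta<1$ and let $(F_i)_{i\in I}$ be finite dimensional subspaces of a normed space $E$. There are a
normed space $E'$ containing $E$ isometrically, finite dimensional subspaces $G_i\supseteq F_i$ with
$E'=E+\sum_iG_i$, and norms $|\cdot|_i$ making $G_i$ isometric to $\ell_\infty^{\dim G_i}$, such that:
\begin{enumerate}
\item[(a)] $\nrm g\le|g|_i\le\eta^{-2}\nrm g$ for $g\in G_i$, and $\nrm x\le\eta|x|_i$ for $x\in F_i$.
\item[(b)] Linear functionals $h$ on $E$ and $h_i$ on $G_i$ $(i\in I)$ with $h_i=h$ on $F_i$ have a common
linear extension to $E'$.
\item[(c)] If a seminorm on $E'$ is at most $\nrm\cdot$ on $E$ and at most $|\cdot|_i$ on each $G_i$, then it
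is at most $\nrm\cdot$ on $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $T_i:F_i\to\ell_\infty^{m_i}$ as in \eqref{net}, and identify $x\in F_i$ with $\eta^{-2}T_ix$. In this
way $F_i$ becomes a linear subspace of a copy $(G_i,|\cdot|_i)$ of $\ell_\infty^{m_i}$, and
\begin{equation}\label{glue}
\eta^{-1}\nrm x\le|x|_i\le\eta^{-2}\nrm x\qquad(x\in F_i).
\end{equation}
Write $G_i=F_i\oplus W_i$ and form the algebraic direct sum $E'=E\oplus\bigoplus_iW_i$. It contains each
$G_i$, with $G_i\cap E=F_i$, and (b) is clear. Define a seminorm on $E'$ by
\[
\nrm y'=\inf\Big\{\nrm e+\sum_i|g_i|_i\ :\ y=e+\sum_ig_i,\ e\in E,\ g_i\in G_i\Big\},
\]
where the sums are finite. Then (c) holds by the triangle inequality, and $\nrm g'\le|g|_i$ on $G_i$.

Let $w_i$ be the $W_i$-coordinate of $y$. In every representation of $y$ we have $g_i\in w_i+F_i$. If
$w_i=0$, then $g_i\in F_i$, and by \eqref{glue} we can absorb $g_i$ into $e$ without increasing the sum. In
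particular $\nrm y'=\nrm y$ for $y\in E$. If some $w_i\ne0$, then $\nrm y'$ is at least the
$|\cdot|_i$-distance from $w_i$ to $F_i$, which is positive. So $\nrm\cdot'$ is a norm extending that of $E$.

Finally, for $y\in G_i$ absorption leaves only the representations $y=e+g_i$. In these $e\in G_i\cap E=F_i$,
so \eqref{glue} gives
\[
|y|_i\le|e|_i+|g_i|_i\le\eta^{-2}(\nrm e+|g_i|_i).
\]
Hence $|y|_i\le\eta^{-2}\nrm y'$, which completes (a).
\end{proof}

\section{The main result}

\begin{theorem}[Lopez-Abad \cite{LA}]\label{main}
Let $X$ be an infinite dimensional Banach space and let $\lambda>1$. There is an $\Li_{\infty,\lambda}$-space
$Y$ which contains $X$ isometrically, has the same density as $X$, and is such that $Y/X$ has the RNP and the
Schur property.
\end{theorem}

\begin{corollary}[\cite{LA}]
There are $\Li_\infty$-spaces with the RNP and the Schur property in every infinite density $\kappa$.
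\end{corollary}

\begin{proof}
As in \cite{LA}, take $X=\ell_1(\kappa)$. Each of the two properties passes from $X$ and $Y/X$ to $Y$, see
\cite{CG}.
\end{proof}

Fix $X$ and $\lambda$ as in the theorem, and $0<\eta<1$ with $\eta^{-2}<\lambda$. Let $\kappa$ be the density
of $X$, let $\{x_\alpha:\alpha<\kappa\}$ be dense in $X$, and let $\fin$ be the set of finite subsets of
$\kappa$, directed by inclusion.

\begin{lemma}\label{system}
There are a Banach space $Y$ containing $X$ isometrically and finite dimensional subspaces $(G_s)_{s\in\fin}$
of $Y$ such that:
\begin{enumerate}
\item[(1)] $G_t\subseteq G_s$ whenever $t\subseteq s$, and $\bigcup_sG_s$ is dense in $Y$.
\item[(2)] $G_s$ is $\eta^{-2}$-isomorphic to $\ell_\infty^{\dim G_s}$.
\item[(3)] For all $s\in\fin$ and $f\in B_{Y^*}$ there is $h\in Y^*$ with $h=f$ on $X+G_s$ and
\begin{equation}\label{key}
|h(y)|+(1-\eta)\dist(y,X+G_s)\le\nrm y\qquad(y\in Y).
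\end{equation}
\end{enumerate}
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Take $Y$ from Lemma \ref{system}. Its density is at most $\kappa$ by (1), and at least $\kappa$ because it
contains $X$.

The usual perturbation argument shows that $Y$ is an $\Li_{\infty,\lambda}$-space. Let $y_1,\dots,y_k\in Y$ be
linearly independent, with biorthogonal functionals $y_j^*\in Y^*$, and let $0<\delta<1$. By (1) there are $s$
and $g_1,\dots,g_k\in G_s$ such that $A=\mathrm{Id}+\sum_jy_j^*\otimes(g_j-y_j)$ satisfies
$\nrm{A-\mathrm{Id}}<\delta$. As $Ay_j=g_j$, the subspace $A^{-1}(G_s)$ contains every $y_j$. By (2) it is
$\eta^{-2}\frac{1+\delta}{1-\delta}$-isomorphic to $\ell_\infty^{\dim G_s}$, and this constant is less than
$\lambda$ for small $\delta$.

Let $q:Y\to Z=Y/X$ be the quotient map and let $\varphi\in B_{Z^*}$. Given $s$, apply (3) to
$f=\varphi\circ q$. The resulting $h$ vanishes on $X$, so $h=\varphi_s\circ q$ for some $\varphi_s\in Z^*$,
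and $\varphi_s=\varphi$ on $q(G_s)$. Since $\dist(y,X+G_s)=\dist(qy,q(G_s))$, taking the infimum in
\eqref{key} over $y\in q^{-1}(z)$ gives
\[
|\varphi_s(z)|+(1-\eta)\dist(z,q(G_s))\le\nrm z\qquad(z\in Z).
\]
Thus each $\varphi_s$ is $(1-\eta)$-deep. By (1), the bounded net $(\varphi_s)$ converges weak$^*$ to
$\varphi$. Proposition \ref{criterion} now shows that $Z$ has the RNP and the Schur property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{system}]
Put $E_0=X$ and $G_\emptyset=\{0\}$. Let $n\ge1$, and suppose that the normed space $E_{n-1}$ and its finite
dimensional subspaces $G_u$, $|u|<n$, have been defined. Apply Lemma \ref{step} to $E_{n-1}$ and the family
\[
F_t=\spn\{x_\alpha:\alpha\in t\}+\sum_{u\subsetneq t}G_u\qquad(t\in\fin,\ |t|=n).
\]
This gives $E_n\supseteq E_{n-1}$, and subspaces $G_t\supseteq F_t$ with norms $|\cdot|_t$ for $|t|=n$. Let
$Y$ be the completion of $\bigcup_nE_n$.

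The spaces $G_t$ increase with $t$, so their union is a linear subspace. Its closure contains every
$x_\alpha$, hence $X$, hence every $E_n=X+\sum_{|t|\le n}G_t$. This proves (1), and (2) follows from Lemma
\ref{step}(a).

To prove (3), fix $s$ and $f$, and put $M=X+G_s$. We define $h$ on $E_n$ by recursion on $n$, so that
\eqref{key} holds on $E_n$, and $h=f$ on $X$ and on every $G_t$ with $t\subseteq s$ and $|t|\le n$. On $E_0=X$
take $h=f$. Suppose that $h$ is defined on $E_{n-1}$. For each $t$ with $|t|=n$ we extend $h|_{F_t}$ to a
linear functional $h_t$ on $G_t$, as follows.
\begin{itemize}
\item If $t\subseteq s$, then $h=f$ on $F_t$ by the inductive hypothesis, and we put $h_t=f|_{G_t}$. For
$g\in G_t$ we have $|h_t(g)|\le\nrm g\le|g|_t$ and $\dist(g,M)=0$.
\item If $t\not\subseteq s$, note that $|h(x)|\le\nrm x\le\eta|x|_t$ on $F_t$, and let $h_t$ be a Hahn-Banach
extension for the norm $|\cdot|_t$. For $g\in G_t$ we have $|h_t(g)|\le\eta|g|_t$ and
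$\dist(g,M)\le\nrm g\le|g|_t$.
\end{itemize}
In both cases
\[
|h_t(g)|+(1-\eta)\dist(g,M)\le|g|_t\qquad(g\in G_t).
\]
By Lemma \ref{step}(b), $h$ and the $h_t$ have a common linear extension to $E_n$, again denoted by $h$. Lemma
\ref{step}(c), applied to the seminorm $|h(\cdot)|+(1-\eta)\dist(\cdot,M)$, shows that \eqref{key} holds on
$E_n$. This completes the recursion. The functional $h$ has norm at most one on $\bigcup_nE_n$ and agrees with
$f$ on $M$. Its continuous extension to $Y$ satisfies \eqref{key}.
\end{proof}

\end{document}
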